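# SINGULAR PRINCIPAL BUNDLES FOR REAL POLARIZATIONS AND THEIR MODULI SPACES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We construct projective moduli spaces of semistable singular principal $G$-bundles on a complex projective manifold polarized by an arbitrary real ample class. There is no restriction on the dimension, on the reductive group $G$, or on the stability parameter. Any two of these moduli spaces are joined by finitely many variations of GIT quotients, and the intermediate quotients again parametrize singular principal bundles.

## INTRODUCTION

Let $X$ be a projective manifold and $\rho'\colon G\to \mathrm{SL}(V)$ a faithful representation of a reductive group. Schmitt [24] compactified the moduli space of stable principal $G$-bundles on $X$ by a projective moduli space of $\delta$-semistable singular principal bundles. He later showed that these are all honest when $\delta$ has maximal degree [25]. A parallel theory for the adjoint representation is due to Gómez and Sols [8]. The construction has since been carried to positive characteristic [6] and to singular varieties [17], and it has been recast in the language of stacks [5]. In all these works, semistability is measured with an ample line bundle.

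The natural parameter, however, is a real ample class $\omega$. On a surface, the walls in the ample cone are rational hyperplanes, and line bundles suffice [20]. From dimension three on, the walls are not linear and need not contain any rational point [23]. A class on such a wall may give a moduli problem which no line bundle gives (see Section 5.1).

For sheaves, the question whether an irrational class has a Gieseker moduli space goes back to Tyurin. Greb, Ross, and Toma constructed a projective one for real ample classes on threefolds [10]. In higher dimensions, moduli spaces of sheaves were obtained in [14] and [21] as algebraic spaces.

We prove the main theorem of [24] for every real ample class, in every dimension. We also extend the result of [25] to this setting and establish the Mumford–Thaddeus principle for singular principal bundles.

The usual construction rigidifies a sheaf $\mathcal A$ by a basis of $H^0(\mathcal A(l))$, but $l\omega$ is not the class of a line bundle. We will see that $e^{l\omega}$ nevertheless lies in the *interior* of a cone spanned by Chern characters of very positive *vector bundles*. This leaves room to add large multiples of rational classes close to $\omega$ without changing the semistability condition. These rational classes then control the boundary of the parameter space, by way of an estimate for the variation of $\mu_{\max}$ with the polarization.

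The GIT set-up follows Gieseker [4], Gómez and Sols [7], and Schmitt [24]. Our debts to [10] and [13] are described at the end of the paper. We do not treat Kähler classes outside the real Néron–Severi space.

**Notation.** $X$ is a complex projective manifold of dimension $n\ge2$. We write $N=\bigoplus N^i$ for the ring of algebraic cycles with real coefficients modulo numerical equivalence, and $\mathrm{Amp}\subset N^1$ for the ample cone. The *Hilbert polynomial* of a coherent sheaf $\mathcal F$ with respect to $\omega\in\mathrm{Amp}$ is
$$P_\omega(\mathcal F):=\int_X \mathrm{ch}(\mathcal F)\,e^{x\omega}\,\mathrm{td}(X)\ \in\ \mathbb R[x].$$
For $\Phi\in\mathbb R[x]$, the coefficient of $x^{n-1}$ is denoted by $\overline\Phi$. We set $r:=\dim V$ and fix a class $\mathbf c\in N$ whose components in degrees $0$ and $1$ are $r$ and $0$. A *sheaf of type $\mathbf c$* is a torsion free sheaf with Chern character $\mathbf c$ and trivial determinant. For a vector bundle $\mathcal V$, put $\chi(\mathbf c\otimes\mathcal V):=\int_X\mathbf c\,\mathrm{ch}(\mathcal V)\,\mathrm{td}(X)$.

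## 1. PRELIMINARIES

**1.1. Slopes.** For $\eta\in\mathrm{Amp}$, the Hodge index theorem shows that the quadratic form
$$q_\eta(\xi):=2(\xi\eta^{n-1})^2/\eta^n-\xi^2\eta^{n-2}$$
on $N^1$ is positive definite. It also shows that $\eta\mapsto\eta^{n-1}$ is a local diffeomorphism from $\mathrm{Amp}$ to $N^{n-1}$. The image $\Omega$ is thus an open cone.

For $\beta\in\Omega$ and $\mathcal F\neq0$ torsion free, set $\mu^\beta(\mathcal F):=c_1(\mathcal F)\beta/\operatorname{rk}\mathcal F$. If $H$ is an ample line bundle, we write $\mu^H$ for the slope with respect to $c_1(H)^{n-1}$. We use the following facts.

- Harder–Narasimhan and Jordan–Hölder filtrations exist for $\mu^\beta$, and tensor products of semistable sheaves are semistable modulo torsion [9].
- If $\mathcal F$ is stable for $\eta^{n-1}$, then $2\operatorname{rk}\mathcal F\cdot\mathrm{ch}_2(\mathcal F)\eta^{n-2}\le c_1(\mathcal F)^2\eta^{n-2}$. This is proved in [2] for reflexive sheaves, and passing to a subsheaf with the same reflexive hull does not increase the left hand side.
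- The function $\beta\mapsto\mu^\beta_{\max}(\mathcal F)$ is a finite-valued supremum of linear functions. It is therefore convex on every ball in $\Omega$, and locally Lipschitz.

**Proposition 1.1.1.** *For every compact set $K\subset\Omega$, there is a constant $C$ such that*
$$1+\mu^{\beta'}_{\max}(\mathcal A)\le C\bigl(1+\mu^{\beta}_{\max}(\mathcal A)\bigr)$$
*for all $\beta,\beta'\in K$ and all sheaves $\mathcal A$ of type $\mathbf c$.*

*Proof.* The set $K$ lies in the image of a compact convex set $K'\subset\mathrm{Amp}$. For $\eta\in K'$, put $g(\eta):=\mu_{\max}^{\eta^{n-1}}(\mathcal A)\ge0$. Refine the Harder–Narasimhan filtration to a filtration with stable factors, of ranks $r_i$ and first Chern classes $r_i\xi_i$. As $c_1(\mathcal A)=0$, we have $|\xi_i\eta^{n-1}|\le r\,g(\eta)$. The Bogomolov inequality gives
$$\sum_i r_i\,\xi_i^2\eta^{n-2}\ \ge\ 2\,\mathrm{ch}_2(\mathcal A)\eta^{n-2}.$$
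Hence $\sum r_iq_\eta(\xi_i)\le C_1(1+g(\eta)^2)$, and so $\|\xi_1\|\le C_2(1+g(\eta))$. The constants depend only on $K'$ and $\mathbf c$.

Restrict $g$ to a segment $y\mapsto\eta_y$, $y\in[0,1]$, in $K'$. It is a Lipschitz function of $y$. Suppose it is differentiable at $y_0\in(0,1)$, and form $\xi_1$ with respect to $\eta_{y_0}$. The function $g(\eta_y)-\xi_1\eta_y^{n-1}$ is non-negative and vanishes at $y_0$, so its derivative vanishes there. This gives $|g'|\le C_3(1+g)$ almost everywhere. Integrating the derivative of $\log(1+g)$ finishes the proof. $\square$

**1.2. Two bounded families.** Fix $\beta_0\in\Omega$. For $s,b\ge0$, let $\mathfrak A(s)$ be the set of sheaves $\mathcal A$ of type $\mathbf c$ with $\mu^{\beta_0}_{\min}(\mathcal A)\ge-s$. Let $\mathfrak B(s,b)$ be the set of non-zero saturated subsheaves $\mathcal F$ of members of $\mathfrak A(s)$ with $\mu^{\beta_0}(\mathcal F)\ge-b$. It contains $\mathfrak A(s)$.

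**Lemma 1.2.1.** *The sets $\mathfrak A(s)$ and $\mathfrak B(s,b)$ are bounded. Given $s$ and a compact set $K\subset\Omega$, there are $\varepsilon,C>0$ with*
$$\mu^{\beta}(\mathcal F)\le\varepsilon\,\mu^{\beta'}(\mathcal F)+C\tag{1}$$
*for all $\beta,\beta'\in K$ and all non-zero subsheaves $\mathcal F$ of members of $\mathfrak A(s)$.*

*Proof.* On $\mathfrak A(s)$, we have $\mu^{\beta_0}_{\max}\le rs$. By Proposition 1.1.1, $\mu^\beta_{\max}$ is bounded on $\mathfrak A(s)$, uniformly for $\beta$ in any compact subset of $\Omega$. Applied to an ample line bundle $H$, this shows that $\mathfrak A(s)$ is bounded, by Maruyama's theorem [19].

For small $\varepsilon$, the classes $\beta-\varepsilon\beta'$ stay in a compact subset of $\Omega$. This proves (1). In turn, (1) bounds $\mu^H$ from below on $\mathfrak B(s,b)$. That set is therefore bounded, by Grothendieck's lemma ([15], Lemma 1.7.9). $\square$

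**1.3. The most negative quotient.** The point of the next lemma is that the ball does not shrink as the sheaf becomes more unstable.

**Lemma 1.3.1.** *There is an open ball $B\subset\Omega$ around $\beta_0$ with the following property. Let $\mathcal A$ be a sheaf of type $\mathbf c$ with $s:=-\mu_{\min}^{\beta_0}(\mathcal A)\ge1$, and let $\mathcal Q$ be the last quotient of its Harder–Narasimhan filtration for $\beta_0$. Then $\mu^\beta_{\max}(\mathcal Q)\le-s/2$ for all $\beta\in B$.*

*Proof.* Fix a closed ball $B_1\subset\Omega$ with center $\beta_0$. By Proposition 1.1.1, there is a constant $C$, independent of $\mathcal A$, such that
$$\mu^\beta_{\min}(\mathcal Q)\ge\mu^\beta_{\min}(\mathcal A)\ge-r\mu^\beta_{\max}(\mathcal A)\ge-Cs,\qquad\beta\in B_1.$$
Linearity yields $\mu^\beta(\mathcal Q)=-2s-\mu^{2\beta_0-\beta}(\mathcal Q)\le Cs$. These two bounds imply $\mu^\beta_{\max}(\mathcal Q)\le2rCs$ on $B_1$.

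At $\beta_0$, the convex function $\mu_{\max}(\mathcal Q)$ has the value $-s$. On the ball obtained by shrinking $B_1$ by a factor $\lambda$, it is thus at most $-(1-\lambda)s+2\lambda rCs$. We take $\lambda$ small. $\square$

**1.4. Counting sections.** Let $H$ be very ample, of degree $h$. Let $\mathcal F$ be torsion free of rank at most $r$, with Harder–Narasimhan slopes $\mu_1\ge\dots\ge\mu_{\operatorname{rk}\mathcal F}$ for $\mu^H$, repeated according to the ranks. The Le Potier–Simpson estimate ([15], Section 3.3), summed over the Harder–Narasimhan factors, reads
$$h^0(\mathcal F\otimes H^{\otimes m})\le\frac h{n!}\sum_i\max\{0,\ m+\mu_i/h+C\}^n,$$
where $C$ depends only on $X$, $H$, and $r$.

**Lemma 1.4.1.** *Fix $a\in\mathbb R$, and consider the non-zero torsion free sheaves $\mathcal F$ of rank at most $r$ with $\mu^H_{\max}(\mathcal F)\le a$.*

i) *For every vector bundle $\mathcal V$, the numbers $h^0(\mathcal F\otimes\mathcal V)$ are bounded.*

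ii) *For every $E>0$, there are $b'$ and $m_0$ such that $\mu^H(\mathcal F)\le-b'$ and $m\ge m_0$ imply*
$$h^0(\mathcal F\otimes H^{\otimes m})\le\frac{\operatorname{rk}\mathcal F}{r}\,\chi(\mathbf c\otimes H^{\otimes m})-E\,m^{n-1}.\tag{2}$$

*Proof.* For i), embed $\mathcal V$ as a subbundle into a sum of powers of $H$. For ii), bound the last slope by $-b'$ and the others by $a$. For large $m$, the resulting estimate is a polynomial in $m$ with the same leading term as the right hand side of (2). Its coefficient of $m^{n-1}$ tends to $-\infty$ as $b'$ grows. $\square$

**1.5. A substitute for the line bundle.**

**Proposition 1.5.1.** *Let $\omega\in\mathrm{Amp}$, and let $\mathfrak B$ be a bounded set of coherent sheaves. There are arbitrarily large integers $l$ for which one can find finitely many vector bundles $\mathcal V_\nu$ such that*

1. *$e^{l\omega}$ is an interior point of the convex cone in $N$ spanned by the classes $\mathrm{ch}(\mathcal V_\nu)$;*
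2. *$H^i(\mathcal F\otimes\mathcal V_\nu)=0$ for all $\mathcal F\in\mathfrak B$, all $\nu$, and all $i>0$.*

*Proof.* Let $\mathcal E$ be a vector bundle. For a sufficiently ample line bundle $H$, there are exact sequences of vector bundles
$$0\to\mathcal K\to(H^{\vee})^{\oplus a}\to\mathcal E\to0,\qquad 0\to H^{\vee}\to\mathcal O_X^{\oplus b}\to\mathcal K'\to0.$$
The bundle $\mathcal E':=\mathcal K\oplus\mathcal K'^{\oplus a}$ satisfies $\mathrm{ch}(\mathcal E)+\mathrm{ch}(\mathcal E')=ab$.

Take finitely many bundles $\mathcal E$ whose Chern characters span $N$, together with the bundles $\mathcal E'$, and call all of these $\mathcal U_\nu$. The class $1$ is a combination of the $\mathrm{ch}(\mathcal U_\nu)$ with strictly positive coefficients. As these classes span $N$, it is an interior point of their cone.

By Dirichlet's approximation theorem, there are arbitrarily large $l$ and line bundles $L$ with $l\omega-c_1(L)$ as small as we please. Then $e^{l\omega-c_1(L)}$ is an interior point of the same cone, so the bundles $\mathcal V_\nu:=\mathcal U_\nu\otimes L$ satisfy 1.

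The sheaves $\mathcal F\otimes\mathcal U_\nu$ form a bounded set. They thus have left resolutions whose first $n$ terms are sums of line bundles $L'$ from a fixed finite list. For large $l$, every $L'\otimes L\otimes K_X^{\vee}$ is ample. Kodaira vanishing and dimension shifting give 2. $\square$

## 2. THE MODULI PROBLEM

**2.1. Singular principal bundles.** We keep the terminology of [24]. A *singular principal $G$-bundle of type $\mathbf c$* consists of a sheaf $\mathcal A$ of type $\mathbf c$ and a homomorphism of $\mathcal O_X$-algebras
$$\tau\colon\mathrm{Sym}^*(V\otimes\mathcal A)^G\longrightarrow\mathcal O_X$$
which does not vanish in all positive degrees. Isomorphisms are isomorphisms of sheaves compatible with $\tau$.

The graded algebra $S:=\mathrm{Sym}^*(V\otimes\mathbb C^r)^G$ carries an action of $\mathrm{GL}(r)$. Fix $k_0$ such that it is generated in degrees $\le k_0$. Its ring of $\mathrm{SL}(r)$-invariants is generated by the determinant $\det\in S_r$. A basis of the generic fibre of $\mathcal A$ turns $\tau$ into a homomorphism $S\to\mathbb C(X)$. The bundle is *honest* if $\tau(\det)\ne0$. In that case, it defines a principal $G$-bundle wherever $\mathcal A$ is locally free ([24], Corollary 2.1.4).

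**2.2. Semistability.** Let $\mathcal A^\bullet$ be an increasing chain of saturated subsheaves $\mathcal A^j\subset\mathcal A$ of ranks $r_j$, with weights $\alpha_j\ge0$. We speak of a *weighted filtration* if the chain is non-empty, its members are distinct and different from $0$ and $\mathcal A$, and the weights are positive rational numbers.

Choose a basis of the generic fibre whose first $r_j$ vectors span $\mathcal A^j$, and set
$$\gamma:=\sum_j\alpha_j\,(\underbrace{r_j-r,\dots,r_j-r}_{r_j},\underbrace{r_j,\dots,r_j}_{r-r_j}).$$
Let $\Sigma$ be the set of vectors $v/k$, where $1\le k\le k_0$ and $v\in\mathbb Z^r_{\ge0}$ is the weight of an eigenvector $f\in S_k$ of the diagonal torus with $\tau(f)\ne0$. It is a non-empty subset of a fixed finite set of rational points of the standard simplex. The number
$$\mu(\mathcal A^\bullet,\underline\alpha;\tau):=-\min_{v\in\Sigma}\langle\gamma,v\rangle$$
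is the one used in [24], Section 2.2, and is independent of the basis. Two properties follow from the formula.

(a) Omitting $\mathcal A^j$ changes $\mu$ by at most $(r-1)\alpha_j$, and not at all if $\mathcal A^j$ is $0$ or $\mathcal A$. The empty chain has $\mu=0$.

(b) Index the weights by the ranks $1,\dots,r-1$. There is a finite rational polyhedral fan with support $\mathbb R_{\ge0}^{r-1}$, depending only on $S$, such that $\mu$ is always linear in $\underline\alpha$ on each of its cones.

Let $\omega\in\mathrm{Amp}$, and let $\delta\in\mathbb R[x]$ be a positive polynomial of degree at most $n-1$. Put
$$M_\omega(\mathcal A^\bullet,\underline\alpha):=\sum_j\alpha_j\bigl(r_jP_\omega(\mathcal A)-rP_\omega(\mathcal A^j)\bigr),\qquad\Phi:=M_\omega(\mathcal A^\bullet,\underline\alpha)+\delta\cdot\mu(\mathcal A^\bullet,\underline\alpha;\tau).$$
We call $(\mathcal A,\tau)$ *$(\omega,\delta)$-(semi)stable* if $\Phi\,(\succeq)\,0$ for every weighted filtration. The polynomial $\Phi$ has degree at most $n-1$, and
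$$\overline\Phi=-\frac r{(n-1)!}\sum_j\alpha_j\,c_1(\mathcal A^j)\,\omega^{n-1}+\overline\delta\cdot\mu(\mathcal A^\bullet,\underline\alpha;\tau).\tag{3}$$

Given $s$ and $b$, call a weighted filtration of a sheaf in $\mathfrak A(s)$ *elementary* if its members lie in $\mathfrak B(s,b)$ and its weight vector is the primitive generator of an edge of the fan in (b). By Lemma 1.2.1, the data $\bigl((\mathrm{ch}\,\mathcal A^j)_j,\underline\alpha,\mu\bigr)$ of elementary filtrations form a finite list. Together with $(\omega,\delta)$, these data determine $\Phi$.

**Proposition 2.2.1.** *Let $K\subset\mathrm{Amp}$ be compact and $D\ge0$. If $s$ is large and $b$ is large in terms of $s$, the following hold for all $\omega\in K$ and all $\delta$ with $\overline\delta\le D$.*

i) *If $(\mathcal A,\tau)$ is $(\omega,\delta)$-semistable, then $\mathcal A\in\mathfrak A(s)$.*

ii) *For $\mathcal A\in\mathfrak A(s)$, omitting from a weighted filtration a member which is not in $\mathfrak B(s,b)$ strictly decreases $\overline\Phi$.*

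iii) *For $\mathcal A\in\mathfrak A(s)$, it suffices to test $(\omega,\delta)$-(semi)stability on elementary filtrations.*

*Proof.* Applied to one step filtrations, (3) and (a) give $\mu_{\max}^{\omega^{n-1}}(\mathcal A)\le(n-1)!\,D$ for semistable objects. So i) follows from Proposition 1.1.1.

For large $b$, a member $\mathcal A^j\notin\mathfrak B(s,b)$ satisfies $c_1(\mathcal A^j)\omega^{n-1}<-(n-1)!\,D$, by (1). Now (3) and (a) give ii).

By ii), only filtrations with all members in $\mathfrak B(s,b)$ have to be tested. For these, (b) expresses $\Phi$ as a positive combination of the polynomials of elementary filtrations. $\square$

The next two results adapt the arguments of [25]. The first does not involve the polarization.

**Lemma 2.2.2.** *There is an $\varepsilon_0>0$ such that every $(\mathcal A,\tau)$ which is not honest has a weighted filtration for which $\sum\alpha_jc_1(\mathcal A^j)$ is the class of an effective $\mathbb Q$-divisor and $\mu(\mathcal A^\bullet,\underline\alpha;\tau)\le-\varepsilon_0\sum\alpha_j$.*

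*Proof.* Set $k:=k_0!$. Since $\tau(\det)=0$, the restriction of $\tau$ to $S_k$ is a non-zero $\mathrm{SL}(r)$-unstable vector over $\mathbb C(X)$. Its instability flag is defined over that field [16], and yields a weighted filtration with $\mu<0$. In an adapted basis, the set $\Sigma$ determines the weights up to a common factor. As there are finitely many possibilities for $\Sigma$, we obtain $\varepsilon_0$.

Let $\mathcal G_i$ be the graded pieces of the filtration and $\gamma_i$ the corresponding entries of $\gamma$. We work on the open set where all $\mathcal G_i$ are locally free. Its complement has codimension at least two. For the induced filtration of $\mathrm{Sym}^k(V\otimes\mathcal A)^G$, the map $\tau$ vanishes in weights below $-k\mu$. It induces a non-zero linear form $\tau_0$ on the graded piece of weight $-k\mu>0$.

By [22], Proposition 1.12, there is a homogeneous polynomial which does not vanish at $\tau_0$ and is semi-invariant under the Levi subgroup, with character proportional to $\gamma$. Since $-k\mu>0$, evaluating it on $\tau_0$ gives a non-zero homomorphism
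$$\bigotimes_i(\det\mathcal G_i)^{\otimes e\gamma_i}\longrightarrow\mathcal O_X$$
for some $e>0$. Here we use that $\det\mathcal A$ is trivial. Thus $-\sum\gamma_ic_1(\mathcal G_i)=r\sum\alpha_jc_1(\mathcal A^j)$ is effective. $\square$

**Proposition 2.2.3.** *Suppose $\deg\delta=n-1$. Then $(\mathcal A,\tau)$ is $(\omega,\delta)$-(semi)stable if and only if it is honest and $M_\omega(\mathcal A^\bullet,\underline\alpha)\,(\succeq)\,0$ for all weighted filtrations with $\mu(\mathcal A^\bullet,\underline\alpha;\tau)=0$.*

*Proof.* Necessity follows from Lemma 2.2.2 and (3). Assume conversely that the conditions hold. Since $\tau(\det)\ne0$, we always have $\mu\ge0$. It suffices to show that $\mathcal A$ is slope semistable for $\omega^{n-1}$, because (3) then gives $\overline\Phi>0$ whenever $\mu>0$.

Suppose it is not. Give the Harder–Narasimhan filtration the positive real weights for which the entries of $\gamma$ are the negatives of the slopes. By means of the Reynolds operator, $\tau$ is given in degree $k$ by homomorphisms $\mathcal A^{\otimes k}\to\mathcal O_X$. By the tensor product theorem, these vanish on $\mathcal A^{j_1}\otimes\dots\otimes\mathcal A^{j_k}$ if $\sum_i\mu_{\min}(\mathcal A^{j_i})>0$. Hence $\mu\le0$, and so $\mu=0$.

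Being non-negative and linear, $\mu$ vanishes on the whole cone of the fan which contains $\underline\alpha$ in its relative interior. We may therefore take the weights to be rational. All $\mathcal A^j$ have positive degree, so $M_\omega\prec0$, a contradiction. $\square$

*Remark* 2.2.4. For an honest bundle and connected $G$, the filtrations with $\mu=0$ are those coming from reductions to one parameter subgroups of $G$ [25]. For semisimple $G$, the principal bundles which are stable with respect to $\omega$ in the sense of Ramanathan are thus among our stable objects.

**2.3. Families.** A *family* over a scheme $T$ of finite type consists of a $T$-flat sheaf $\mathcal A_T$ on $T\times X$ whose determinant is pulled back from $T$, and an algebra homomorphism $\tau_T\colon\mathrm{Sym}^*(V\otimes\mathcal A_T)^G\to\mathcal O_{T\times X}$. We require every fibre to be a singular principal bundle of type $\mathbf c$. Families can be pulled back ([24], Section 1.4). Let $\underline{\mathbf M}(\rho)^{(\omega,\delta)\text{-}(s)s}_{\mathbf c}$ be the functor of isomorphism classes of families with $(\omega,\delta)$-(semi)stable fibres.

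## 3. THE MAIN RESULT

**Theorem.** *Let $\omega$ be a real ample class and $\delta\in\mathbb R[x]$ a positive polynomial of degree at most $n-1$.*

i) *The functor $\underline{\mathbf M}(\rho)^{(\omega,\delta)\text{-}ss}_{\mathbf c}$ is corepresented by a projective scheme $\mathcal M(\rho)^{(\omega,\delta)\text{-}ss}_{\mathbf c}$. An open subscheme of it is a coarse moduli space for $\underline{\mathbf M}(\rho)^{(\omega,\delta)\text{-}s}_{\mathbf c}$.*

ii) *If $\deg\delta=n-1$, this scheme parametrizes only honest singular principal bundles and does not depend on $\delta$.*

iii) *If $\omega$ varies in a compact subset of $\mathrm{Amp}$ and $\delta$ varies arbitrarily, only finitely many different moduli functors occur.*

iv) *Given two pairs $(\omega,\delta)$ and $(\omega',\delta')$, there is a finite sequence of open substacks of the stack of singular principal bundles of type $\mathbf c$, leading from the $(\omega,\delta)$-semistable locus to the $(\omega',\delta')$-semistable locus. Each has a projective good moduli space. Of two consecutive ones, one contains the other, and they arise from two linearizations in the same GIT problem. If $\delta$ and $\delta'$ have degree $n-1$, all these substacks consist of honest bundles.*

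For $\omega=c_1(\mathcal O_X(1))$ and rational $\delta$, the moduli space of [24] is the disjoint union of finitely many of the schemes in i), indexed by Chern characters with the given Hilbert polynomial.

## 4. PROOF OF THE MAIN RESULT

Part ii) is Proposition 2.2.3. Because of it, we may assume $\overline\delta\le1$ in iii). By Proposition 2.2.1, the functors are then determined by the signs of the polynomials $\Phi$ attached to a fixed finite list of data. This proves iii). We turn to i) and iv).

**4.1. The choice of the constants.** Fix $\omega_0\in\mathrm{Amp}$, put $\beta_0:=\omega_0^{n-1}$, and let $B$ be the ball from Lemma 1.3.1. Rational classes are dense in $\mathrm{Amp}$. We can therefore choose very ample line bundles $H_1,\dots,H_p$ such that each $c_1(H_\nu)^{n-1}$ is a positive multiple of an element of $B$, and $\beta_0$ lies in the interior of the cone spanned by these classes. Let $U$ be the open neighbourhood of $\omega_0$ consisting of those $\omega$ for which $\omega^{n-1}$ lies in this interior.

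We treat two pairs $(\omega,\delta)$ and $(\omega',\delta')$ with $\omega,\omega'\in U$ at the same time. The choices are described for the first pair, and $E,s,b,t,m$ are taken large enough for both. Their order matters.

*Step 1.* Write $\omega^{n-1}=\sum_{\nu=1}^pa_\nu c_1(H_\nu)^{n-1}$ with all $a_\nu>0$. Choose $E$ with $E\sum a_\nu\ge\overline\delta+1$.

*Step 2.* Choose $s\ge1$ and then $b$ so large that Proposition 2.2.1 applies. Write $\mathfrak A:=\mathfrak A(s)$ and $\mathfrak B:=\mathfrak B(s,b)$. Call a sheaf *small* if it is either

- the last Harder–Narasimhan quotient, for $\beta_0$, of a sheaf of type $\mathbf c$ which is not in $\mathfrak A$, or
- a non-zero saturated subsheaf of a member of $\mathfrak A$ which is not in $\mathfrak B$.

We also require that (2) hold for all small sheaves, all $H_\nu$, and all sufficiently large $m$. For the first kind, this is achieved by taking $s$ large, by Lemmas 1.3.1 and 1.4.1. For the second kind, it is achieved by then taking $b$ large, by (1) and Lemma 1.4.1. In both cases, $\mu^{H_\nu}_{\max}$ is bounded from above. If $\mathfrak A$ is empty, there is nothing to prove.

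*Step 3.* Apply Proposition 1.5.1 to $\omega$ and $\mathfrak B$. Take $l$ so large that $\delta(l)>0$ and that $\Phi(l)$ has the sign of $\Phi$ for every elementary filtration. Let $\mathcal V_{p+1},\dots,\mathcal V_q$ be the bundles obtained for the two pairs together. Their Chern characters span $N$, and
$$e^{l\omega}=\sum_{\nu>p}b_\nu\,\mathrm{ch}(\mathcal V_\nu)\qquad\text{with all }b_\nu>0.$$

*Step 4.* By Lemma 1.4.1 i), there is a constant $C_0$ with $\sum_{\nu>p}(b_\nu+1)h^0(\mathcal F\otimes\mathcal V_\nu)\le C_0$ for all small $\mathcal F$. Choose $t>C_0+\delta(l)$, and set
$$d:=t\overline\delta+\delta(l),\qquad\Psi:=t\overline\Phi+\Phi(l).$$
For an elementary filtration, the number $\Psi$ has the sign of the polynomial $\Phi$. So (b) and Proposition 2.2.1 give:

$(*)$ For $\mathcal A\in\mathfrak A$, the bundle $(\mathcal A,\tau)$ is $(\omega,\delta)$-(semi)stable if and only if $\Psi\,(\ge)\,0$ for all weighted filtrations with members in $\mathfrak B$.

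*Step 5.* For $\nu\le p$, put $\mathcal V_\nu:=H_\nu^{\otimes m}$ and $c_\nu:=t\,a_\nu\,m^{1-n}$. Then
$$\sum_{\nu\le p}c_\nu\,\mathrm{ch}(\mathcal V_\nu)\equiv\frac{t\,\omega^{n-1}}{(n-1)!}+\varepsilon_m\pmod{N^n},$$
with $\varepsilon_m\to0$ as $m\to\infty$. For large $m$, we can absorb the error by writing $e^{l\omega}-\varepsilon_m=\sum_{\nu>p}c_\nu\,\mathrm{ch}(\mathcal V_\nu)$ with $0<c_\nu<b_\nu+1$. This gives
$$\sum_{\nu=1}^qc_\nu\,\mathrm{ch}(\mathcal V_\nu)\equiv\frac{t\,\omega^{n-1}}{(n-1)!}+e^{l\omega}\pmod{N^n}.$$
We take $m$ so large that, in addition, (2) holds, and $\mathcal F\otimes\mathcal V_\nu$ is globally generated without higher cohomology for $\mathcal F\in\mathfrak B$ and $\nu\le p$. The number
$$\Lambda:=\sum_\nu c_\nu\,\chi(\mathbf c\otimes\mathcal V_\nu)$$
tends to infinity with $m$, so we may also assume $\Lambda>d$.

A class in $N^n$ contributes only a fixed multiple of the rank to an Euler characteristic. Hence, for every weighted filtration,
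$$\Psi=\sum_j\alpha_j\Bigl(\Lambda\,r_j-r\sum_\nu c_\nu\,\chi(\mathcal A^j\otimes\mathcal V_\nu)\Bigr)+d\,\mu(\mathcal A^\bullet,\underline\alpha;\tau).\tag{4}$$

If $\mathcal F$ is small, then (2), Steps 1 and 4, and the inequalities $\chi(\mathbf c\otimes\mathcal V_\nu)\ge0$ bound $\sum c_\nu h^0(\mathcal F\otimes\mathcal V_\nu)$ by $\Lambda\operatorname{rk}\mathcal F/r-t(\overline\delta+1)+C_0$. By the choice of $t$,
$$\sum_\nu c_\nu\,h^0(\mathcal F\otimes\mathcal V_\nu)<\frac{\operatorname{rk}\mathcal F}r\,\Lambda-d\qquad\text{for all small }\mathcal F.\tag{5}$$

The bundles $\mathcal V_\nu$ are now fixed. Call a tuple $(\underline c,d)$ of positive real numbers *admissible* if it satisfies (5) and $\Lambda>d$. Each of our two pairs has provided an admissible tuple. As the conditions are linear, the segment between these two consists of admissible tuples.

**4.2. The parameter space.** Let $W_\nu$ be a vector space of dimension $\chi(\mathbf c\otimes\mathcal V_\nu)$. Set
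$$\mathcal W:=\bigoplus_\nu W_\nu\otimes\mathcal V_\nu^\vee,\qquad\mathbb G:=\prod_\nu\mathrm{GL}(W_\nu).$$
A *marking* of $(\mathcal A,\tau)$ is a collection of linear maps $\iota_\nu\colon W_\nu\to H^0(\mathcal A\otimes\mathcal V_\nu)$ for which the induced map $\mathcal W\to\mathcal A$ is generically surjective.

Let $\mathfrak Y$ be the quasi-projective scheme of marked bundles of type $\mathbf c$ such that $\mathcal A\otimes\mathcal V_1$ is globally generated, no $\mathcal A\otimes\mathcal V_\nu$ has higher cohomology, and all $\iota_\nu$ are isomorphisms. To construct it, start with the parameter space of [24], Section 4.1, for quotients of $W_1\otimes\mathcal V_1^\vee$. Pass to the evident open subscheme, and form over it the frame bundles of the direct images of $\mathcal A\otimes\mathcal V_\nu$, $\nu\ge2$. The quotient stack $[\mathfrak Y/\mathbb G]$ is an open substack of the stack of singular principal bundles. It contains every object with $\mathcal A\in\mathfrak A$.

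Let $\mathbb P_1$ be the space of lines in $\mathrm{Hom}(\bigwedge^r\mathcal W,\mathcal O_X)$, and put
$$\mathbb T:=\bigoplus_{k=1}^{k_0}\mathrm{Hom}\bigl(\mathrm{Sym}^k(V\otimes\mathcal W)^G,\mathcal O_X\bigr),\qquad\mathfrak Z:=\mathbb P_1\times(\mathbb T\setminus\{0\}).$$
Every marked bundle defines a point of $\mathfrak Z$. Its first component is $\bigwedge^r\mathcal W\to\det\mathcal A\cong\mathcal O_X$, and its second is the pullback of $\tau$. This works in families, because the determinant map extends from the locally free locus ([24], Section 1.6). We obtain a $\mathbb G$-equivariant morphism
$$\Gamma\colon\mathfrak Y\longrightarrow\mathfrak Z.$$
It is injective. Indeed, the first component determines the quotient $\mathcal W\to\mathcal A$ at the generic point, hence everywhere, since $\mathcal A$ is torsion free. The second component then determines $\tau$.

**4.3. The group action.** The quotient of $\mathfrak Z$ by the scalars $\mathbb C^*\subset\mathbb G$ is $\mathbb P_1\times\mathbb P_2$, where $\mathbb P_2$ is a weighted projective space. Given an admissible tuple, polarize this product by
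$$\mathcal O\bigl((\Lambda-d)/r\bigr)\boxtimes\mathcal O(d).$$
Twist the natural linearization by the real character which adds $\sum c_\nu\operatorname{tr}(\lambda|W_\nu)$ to the Hilbert–Mumford weight of a one parameter subgroup $\lambda$. Here $\operatorname{tr}$ denotes the sum of the weights. The scalars then act trivially, and we have a linearization for $\mathbb G/\mathbb C^*$. Let $\mathfrak Z^{(s)s}$ be the preimage of the set of (semi)stable points.

The linearization is real, but this is harmless. The space of linearizations is divided into finitely many relatively open rational polyhedral cones, on each of which the (semi)stable loci are constant ([3], [26]). So our loci are also those of a rational linearization, and $\mathfrak Z^{ss}$ has a projective good quotient by $\mathbb G$.

Let $z\in\mathfrak Z$ come from a marked bundle, and let $\lambda$ be a non-scalar one parameter subgroup of $\mathbb G$, with distinct weights $y_0<\dots<y_e$ on $\bigoplus W_\nu$. For $j=1,\dots,e$, put $\alpha_j:=y_j-y_{j-1}$, and let $W^j_\nu\subset W_\nu$ be the sum of the eigenspaces of weight less than $y_j$. Let $\mathcal A^j$ be the saturation of the image of $\bigoplus W_\nu^j\otimes\mathcal V_\nu^\vee$, and set $|W^j|:=\sum c_\nu\dim W^j_\nu$.

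The quotient filtration on the generic fibre of $\mathcal A$ has the weight vector
$$\Bigl(y_e-\frac1r\sum\alpha_jr_j\Bigr)(1,\dots,1)+\frac\gamma r.$$
The Hilbert–Mumford weights on $\mathbb P_1$ and $\mathbb P_2$ can be read off at the generic point. Together with the weight of the character, they are
$$-ry_e+\sum\alpha_jr_j,\qquad-y_e+\frac1r\Bigl(\sum\alpha_jr_j+\mu(\mathcal A^\bullet,\underline\alpha;\tau)\Bigr),\qquad\Lambda y_e-\sum\alpha_j|W^j|.$$
Adding these with the coefficients $(\Lambda-d)/r$, $d$, and $1$, we find for the total weight $\mu(\lambda,z)$ that
$$r\,\mu(\lambda,z)=\sum_j\alpha_j\bigl(\Lambda\,r_j-r\,|W^j|\bigr)+d\,\mu(\mathcal A^\bullet,\underline\alpha;\tau).\tag{6}$$
The point $z$ is (semi)stable if and only if this is $(\ge)\,0$ for all non-scalar $\lambda$.

**Proposition 4.3.1.** *Fix an admissible tuple. If a marked bundle of type $\mathbf c$ defines a point of $\mathfrak Z^{ss}$, then $\mathcal A\in\mathfrak A$ and all $\iota_\nu$ are isomorphisms.*

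*Proof.* The kernels of the $\iota_\nu$ generate the zero subsheaf. If one of them were non-zero, the one step flag formed by these kernels would make (6) negative. So the $\iota_\nu$ are injective.

Suppose $\mathcal A\notin\mathfrak A$, and let $\mathcal Q=\mathcal A/\mathcal F$ be its last Harder–Narasimhan quotient, which is small. Let $W^1_\nu$ be the kernel of $W_\nu\to H^0(\mathcal Q\otimes\mathcal V_\nu)$. By (5),
$$|W^1|>\Lambda-\frac{\operatorname{rk}\mathcal Q}r\Lambda+d=\frac{\operatorname{rk}\mathcal F}r\Lambda+d.$$
We have $\mathcal A^1\subset\mathcal F$. By (a), the right hand side of (6) for this one step flag, with $\alpha_1=1$, is less than $-rd+(r-1)d<0$. This is a contradiction.

Thus $\mathcal A\in\mathfrak A$. Then $h^0(\mathcal A\otimes\mathcal V_\nu)=\dim W_\nu$, and the $\iota_\nu$ are bijective. $\square$

Set $\mathfrak Y^{(s)s}:=\Gamma^{-1}(\mathfrak Z^{(s)s})$.

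**Proposition 4.3.2.** *For every admissible tuple, the morphism $\Gamma\colon\mathfrak Y^{ss}\to\mathfrak Z^{ss}$ is finite.*

*Proof.* As $\Gamma$ is injective, it suffices to check properness. Let $R$ be a discrete valuation ring over $\mathbb C$, with residue field $\mathbb C$ and quotient field $K$. Let $(\mathcal A_K,\tau_K,\iota_K)$ be a $K$-point of $\mathfrak Y$ whose image extends to an $R$-point of $\mathfrak Z^{ss}$. Denote the generic point of the special fibre of $X_R$ by $\zeta$.

The image of $\mathcal W_{R,\zeta}$ is an $\mathcal O_{X_R,\zeta}$-lattice in the generic fibre of $\mathcal A_K$. By Langton's lemma ([18], Proposition 6), the sections of $\mathcal A_K$ which lie in this lattice form a coherent $R$-flat extension $\mathcal A_R$ with torsion free special fibre $\mathcal A_0$. Its determinant is trivial, because the special fibre is a principal prime divisor. So $\mathcal A_0$ is of type $\mathbf c$. By construction, we have a homomorphism $\mathcal W_R\to\mathcal A_R$ which is surjective at $\zeta$.

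By assumption, the pullback of $\tau_K$ to $\mathrm{Sym}^k(V\otimes\mathcal W_R)^G$ is regular for $k\le k_0$. The values of $\tau_K$ on $\mathrm{Sym}^*(V\otimes\mathcal A_R)^G$ are therefore regular at $\zeta$ as well as on $X_K$. Since $X_R$ is normal, they are regular everywhere. The resulting homomorphism $\tau_R$ is non-constant on the special fibre, because the limit in $\mathbb T$ is non-zero.

The special fibre is thus a marked bundle of type $\mathbf c$ which defines the given point of $\mathfrak Z^{ss}$. By Proposition 4.3.1, it belongs to $\mathfrak Y$. Hence our family is an $R$-point of $\mathfrak Y^{ss}$. $\square$

Consequently, $\mathfrak Y^{ss}$ has a good quotient by $\mathbb G$. It is finite over the quotient of $\mathfrak Z^{ss}$, so it is projective. It contains a geometric quotient of $\mathfrak Y^s$ as an open subscheme.

**Theorem 4.3.3.** *For the tuple attached to $(\omega,\delta)$ in Section 4.1, a point of $\mathfrak Y$ lies in $\mathfrak Y^{(s)s}$ if and only if its singular principal bundle is $(\omega,\delta)$-(semi)stable.*

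*Proof.* Either condition implies $\mathcal A\in\mathfrak A$, by Propositions 4.3.1 and 2.2.1. So we may use $(*)$.

Take a weighted filtration with members in $\mathfrak B$. The subspaces $W^j_\nu:=H^0(\mathcal A^j\otimes\mathcal V_\nu)$ generate $\mathcal A^j$ and have dimension $\chi(\mathcal A^j\otimes\mathcal V_\nu)$. After scaling the weights, they come from a one parameter subgroup $\lambda$. By (4) and (6), $r\,\mu(\lambda,z)=\Psi$. Hence GIT (semi)stability implies $(\omega,\delta)$-(semi)stability.

Conversely, let $\lambda$ be any non-scalar one parameter subgroup. Its sheaves $\mathcal A^j$ are non-zero. There are three cases for the term $\Lambda r_j-r|W^j|$ in (6).

- If $\mathcal A^j=\mathcal A$, the term is positive, and omitting $\mathcal A^j$ does not affect $\mu$.
- If $\mathcal A^j\notin\mathfrak B$, then $\mathcal A^j$ is small, and the term exceeds $rd$ by (5). Omitting $\mathcal A^j$ changes $d\mu$ by at most $(r-1)d\alpha_j$.
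- In the remaining case, the term is at least $\Lambda r_j-r\sum c_\nu\chi(\mathcal A^j\otimes\mathcal V_\nu)$.

If no member is of the third kind, then $\mu(\lambda,z)>0$. Otherwise, the members of the third kind form a weighted filtration, after merging repeated members and adding their weights. For this filtration, $r\,\mu(\lambda,z)\ge\Psi$, and $(*)$ completes the proof. $\square$

The stack of $(\omega,\delta)$-(semi)stable bundles is therefore $[\mathfrak Y^{(s)s}/\mathbb G]$. A good quotient is categorical, so
$$\mathcal M(\rho)^{(\omega,\delta)\text{-}(s)s}_{\mathbf c}:=\mathfrak Y^{(s)s}/\!\!/\mathbb G$$
corepresents the moduli functor. In the stable case, its closed points are the orbits, that is, the isomorphism classes. Taking $\omega_0=\omega$, we obtain part i).

**4.4. Changing the polarization.** Cover the segment from $\omega$ to $\omega'$ by finitely many neighbourhoods $U$ as in Section 4.1, and use the parameter $\delta$ at the intermediate classes. This reduces iv) to the case of two pairs with $\omega,\omega'\in U$.

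Consider the segment between their admissible tuples. By Proposition 4.3.2, each of its points gives an open substack $[\mathfrak Y^{ss}/\mathbb G]$ with a projective good moduli space. The segment breaks into finitely many points and open intervals on which $\mathfrak Y^{ss}$ is constant. The locus belonging to an interval is contained in the loci belonging to its end points. This is the required sequence.

Finally, let $\delta$ and $\delta'$ have degree $n-1$, and let $(\mathcal A,\tau)$ be a bundle with $\mathcal A\in\mathfrak A$ which is not honest. Take the filtration of Lemma 2.2.2 and omit the members outside $\mathfrak B$. By (3) and Proposition 2.2.1 ii), a non-empty weighted filtration remains, and it satisfies $\overline\Phi\le-\varepsilon_0\overline\delta\sum\alpha_j$. The same filtration satisfies the analogous inequality for the second pair.

As $\mathfrak B$ is bounded, $|\Phi(l)|\le C\sum\alpha_j$ with $C$ independent of $(\mathcal A,\tau)$ and $t$. If $t$ is chosen large enough in Step 4, we thus have $\Psi<0$ for both pairs. The associated one parameter subgroup has negative weight at both ends of the segment, and so along the whole segment, because (6) is linear in $(\underline c,d)$. Hence $(\mathcal A,\tau)$ lies in none of our substacks. This proves iv). $\square$

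## 5. EXAMPLES

**5.1. An irrational wall.** For $G=\mathrm{SL}(V)$, we have $S=\mathbb C[\det]$ and $\mu\equiv0$. Our condition is then Gieseker semistability with respect to $P_\omega$.

Take $r=2$, and let $X\subset\mathbb P^2\times\mathbb P^2$ be a smooth hypersurface of bidegree $(3,3)$. Its Picard group is generated by the hyperplane classes $h_1$ and $h_2$. For the line bundle $L$ with $c_1(L)=h_1-2h_2$, one computes
$$c_1(L)\,(h_1+yh_2)^2=3(y^2-2y-2).$$
In the ample cone, $L$ therefore has degree zero exactly on the ray through $\omega:=h_1+(1+\sqrt3)h_2$.

Since $c_1(X)=0$, the difference $P_\omega(L)-P_\omega(L^\vee)$ is the integer $2\chi(L)$. Choose finite subschemes $Z,Z'\subset X$ with $\operatorname{length}Z-\operatorname{length}Z'=2\chi(L)$. Then
$$(L\otimes\mathcal I_Z)\oplus(L^\vee\otimes\mathcal I_{Z'})$$
is a singular principal $\mathrm{SL}(2)$-bundle which is semistable for $\omega$ and unstable for every ample line bundle. So the moduli functor for $\omega$ differs from all those considered in [24].

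**5.2. Kähler classes.** If $H^{2,0}(X)=0$, then $\mathrm{Amp}$ is the whole Kähler cone. On such manifolds, for instance on Fano manifolds and on strict Calabi–Yau manifolds of dimension at least three, the theorem holds for every Kähler class. When $H^{2,0}(X)\ne0$, the other Kähler classes are not reached, because Proposition 1.5.1 and the choice of the $H_\nu$ rely on approximation by line bundles.

*The work of Greb, Ross, and Toma.* The openness of $\Omega$, and boundedness for real classes by way of the Bogomolov and Hodge inequalities, are due to Greb and Toma [13]. Proposition 1.1.1 is a linear version of their boundedness result. From [10], which builds on [1], we have taken the use of several spaces of sections with real weights, and the idea of writing $\omega^{n-1}$ as a positive combination of powers of rational classes.

The twists in [10] are line bundles. Here, the vector bundles of Proposition 1.5.1 account for all the lower coefficients of $P_\omega$ at once, and Lemma 1.3.1 yields properness directly from GIT. For sheaves and ample line bundles, the Mumford–Thaddeus principle in higher dimensions was established in [11] and [12].
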